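\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\I}{\mathcal{I}_{s,d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Greedy energy for nonpositive exponents]{Greedy energy on the sphere for nonpositive Riesz exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilyk, Mastrianni, Matzke and Steinerberger showed that the Riesz $s$-energy of a greedy sequence on $\Sd$, $d\ge2$, has a second-order term of optimal order when $0<s<d$. We extend this to $d-1-\sqrt{d^2+1}<s\le0$, a range which contains the logarithmic energy and the sum of distances. In particular, greedily maximizing the sum of distances gives $L^2$-spherical cap discrepancy $\mathcal O(N^{-\frac12-\frac1{2d}})$ for all $N$. This proves a conjecture of the same authors, without the logarithmic factor that they allowed. For the remaining $s>-2$ we improve the known bound by a power of $N$, but do not reach the optimal order. These results follow from a polarization inequality that holds for every sequence on the sphere. We also show that, for $0<s<d$, greedy sequences have polarization of optimal second order at every step.
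\end{abstract}

\maketitle

\section{Introduction and background}

How evenly can points be spread over the sphere $\Sd\subset\mathbb R^{d+1}$ if they are placed one at a time and never moved? We begin with the quantities used to measure this.

\subsection{Energy and polarization}
Let $\sigma$ be the normalized surface measure on $\Sd$. For $-2<s<d$, the Riesz kernel and its mean value are
\[
K_s(x,y)=\begin{cases}\sgn(s)\|x-y\|^{-s},&s\ne0,\\-\log\|x-y\|,&s=0,\end{cases}
\qquad \I=\int_{\Sd}K_s(x,y)\,d\sigma(y).
\]
The energy and the polarization of a list of points $\omega_N=(x_1,\dots,x_N)$ are
\[
E_{K_s}(\omega_N)=\sum_{i\ne j}K_s(x_i,x_j),\qquad
P_{K_s}(\omega_N)=\min_{x\in\Sd}\sum_{j=1}^NK_s(x,x_j).
\]
Our benchmark is the minimal energy $\mathcal E_{K_s}(N)=\min_{\omega_N}E_{K_s}(\omega_N)$. By work of Wagner \cite{W90,W92} and others (see \cite[\S6.4]{BHS} and \cite[Theorem 4.1]{BMMS}), for $N\ge2$ it satisfies
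\begin{equation}\label{eq:min}
\begin{aligned}
\mathcal E_{K_s}(N)-\I N^2&\asymp-\sgn(s)N^{1+\frac sd}\qquad(s\ne0),\\
\mathcal E_{K_0}(N)-\mathcal I_{0,d}N^2&=-\tfrac1dN\log N+\mathcal O(N).
\end{aligned}
\end{equation}

\subsection{Spherical cap discrepancy}
With $C(w,t)=\{x\in\Sd:x\cdot w\ge t\}$, put
\[
D_{L^2,\mathrm{cap}}^2(\omega_N)=\int_{-1}^1\int_{\Sd}\Big|\frac{\#\{j:x_j\in C(w,t)\}}N-\sigma(C(w,t))\Big|^2d\sigma(w)\,dt.
\]
Stolarsky's invariance principle \cite{Sto} says that, for a constant $c_d>0$,
\begin{equation}\label{eq:sto}
D_{L^2,\mathrm{cap}}^2(\omega_N)=c_dN^{-2}\big(E_{K_{-1}}(\omega_N)-\mathcal I_{-1,d}N^2\big).
\end{equation}
The smallest possible discrepancy has order $N^{-\frac12-\frac1{2d}}$ \cite{Beck84,Sto}, while independent random points give $N^{-1/2}$. Explicit sets of optimal order on $\mathbb S^2$ were found only recently, by Beltr\'an, Marzo and Ortega-Cerd\`a \cite{BMO}. Their sets are built afresh for each $N$.

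\section{Greedy sequences and main results}

\subsection{Construction and earlier work}
From now on $\omega_n$ denotes the first $n$ terms of a sequence $(x_n)_{n\ge1}$ in $\Sd$. Set
\[
\varepsilon_n=\sum_{j=1}^nK_s(x_{n+1},x_j)-P_{K_s}(\omega_n)\ge0,
\]
so that
\begin{equation}\label{eq:EP}
E_{K_s}(\omega_N)=2\sum_{n=1}^{N-1}P_{K_s}(\omega_n)+2\sum_{n=1}^{N-1}\varepsilon_n.
\end{equation}
The sequence is \emph{greedy with $m$ initial points} if $\varepsilon_n=0$ for all $n\ge m$, that is, if each later point minimizes the potential of its predecessors. Ties may be broken in any way. The points $x_1,\dots,x_m$ are arbitrary, except that we take them distinct when $s\ge0$. We write $\Xi_m=2\sum_{n<m}\varepsilon_n$. Then $\Xi_1=0$, and $\Xi_m\le4m^2$ when $s<0$.

First-order asymptotics of greedy energy can be found in \cite{LS}. Bilyk, Mastrianni, Matzke and Steinerberger \cite[Theorems 2.2 and 2.3]{BMMS} showed that the second-order term has the same order as in \eqref{eq:min} when $0<s<d$. For $-2<s\le0$ they obtained
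\begin{equation}\label{eq:old}
E_{K_s}(\omega_N)\le\I N^2+\mathcal O(N),
\end{equation}
which is also the size for random points. Bilyk, Kryvonos, Matzke and Saff \cite{BKMS} later used separation of greedy points to treat $d-2\le s<d$. For $d=2$ and $s=0$ they replaced $\mathcal O(N)$ in \eqref{eq:old} by $-cN\log N$ for some $c>0$. We know of no other improvement in the order of \eqref{eq:old} for $d\ge2$. The circle is discussed in \S\ref{sec:circle}.

\subsection{Polarization along an arbitrary sequence}
The argument of \cite{BMMS} bounds each term $P_{K_s}(\omega_n)$ in \eqref{eq:EP} by $\I n-cn^{s/d}$; estimates of this kind go back to Wagner \cite{W90,W92}. For $s\le0$ a termwise bound is too weak, and we estimate the whole sum instead. Put
\[
s_d=d-1-\sqrt{d^2+1}.
\]
Thus $s_d<-1$ for every $d$, and $s_2=1-\sqrt5$.

\begin{theorem}\label{thm:main}
Let $d\ge1$, let $(x_n)$ be any sequence in $\Sd$, and let $N\ge2$. For $s=0$,
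\begin{equation}\label{eq:main0}
2\sum_{n=1}^{N-1}P_{K_0}(\omega_n)\le\mathcal I_{0,d}N^2-\frac1dN\log N+CN.
\end{equation}
For $-2<s<0$,
\begin{equation}\label{eq:main1}
2\sum_{n=1}^{N-1}P_{K_s}(\omega_n)\le\I N^2+C\sum_{n=1}^Nn^{-\theta},
\end{equation}
where $\theta=-s/d$ if $s>s_d$, and $\theta$ is any number less than $\frac2{2d-2-s}$ if $s\le s_d$. The constants depend only on $d$, $s$ and $\theta$.
\end{theorem}

\subsection{Riesz energy of greedy sequences}
Combining Theorem \ref{thm:main} with \eqref{eq:EP} and \eqref{eq:min} gives our main result.

\begin{theorem}\label{thm:energy}
Let $d\ge2$, let $(x_n)$ be greedy for $K_s$ with $m$ initial points, and let $N\ge2$. For $s=0$,
\[
-CN\le E_{K_0}(\omega_N)-\mathcal I_{0,d}N^2+\frac1dN\log N\le CN+\Xi_m.
\]
For $s_d<s<0$, and in particular for $-1\le s<0$,
\[
cN^{1+\frac sd}\le E_{K_s}(\omega_N)-\I N^2\le CN^{1+\frac sd}+\Xi_m.
\]
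For $-2<s\le s_d$ and every $\theta<\frac2{2d-2-s}$,
\[
cN^{1+\frac sd}\le E_{K_s}(\omega_N)-\I N^2\le CN^{1-\theta}+\Xi_m.
\]
The constants $c,C>0$ depend only on $d$, $s$ and $\theta$.
\end{theorem}

The first two statements match \eqref{eq:min}, including the coefficient of $N\log N$. They also show that Theorem \ref{thm:main} is sharp in these cases. The third does not match \eqref{eq:min}, although it always permits $\theta=1/d$.

\begin{remark}
Exact minimization is not needed. By \eqref{eq:EP}, the same orders of magnitude hold whenever $\varepsilon_n=\mathcal O(n^{s/d})$.
\end{remark}

\subsection{Polarization of greedy sequences}
For $0<s<d$, it was shown in \cite[Corollary 2.3]{BMMS} that the polarization of a greedy sequence has optimal second order outside a set of indices of small density. No exceptional set is necessary.

\begin{theorem}\label{thm:pol}
Let $d\ge1$, $-2<s<d$, and let $(x_n)$ be greedy for $K_s$ with $m$ initial points. Put $M_n=\I n-P_{K_s}(\omega_n)$. Then, for all $N\ge\max(m,2)$,
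\[
M_N\le M_m+C_{s,d}\begin{cases}N^{s/d},&s>0,\\\log^2N,&s=0,\\\log N,&s<0.\end{cases}
\]
\end{theorem}

For $s>0$ this is sharp, since every configuration has $M_N\ge cN^{s/d}$ \cite[Theorem 2.1]{BMMS}.

\subsection{An optimal $L^2$-discrepancy bound}
For $s=-1$, the bound proved in \cite{BMMS} is $D_{L^2,\mathrm{cap}}(\omega_N)=\mathcal O(N^{-1/2})$. On numerical evidence, it was conjectured there that the truth is $\mathcal O(N^{-\frac12-\frac1{2d}}\log^cN)$ for some $c\ge0$. For $d\ge2$ the conjecture holds with $c=0$.

\begin{corollary}\label{cor:disc}
Let $d\ge2$ and let $(x_n)$ be greedy for $K_{-1}$ with $m$ initial points. Then, for all $N\ge2$,
\[
D_{L^2,\mathrm{cap}}(\omega_N)\le C_d\Big(N^{-\frac12-\frac1{2d}}+\frac mN\Big).
\]
\end{corollary}

\subsection{Outline}
Consequences for the circle are drawn in \S\ref{sec:circle}. Theorems \ref{thm:main}, \ref{thm:energy} and \ref{thm:pol} are proved in \S\ref{sec:proof}, and Corollary \ref{cor:disc} in \S\ref{sec:disc}. We comment on the remaining range of $s$ in \S\ref{sec:comments}. Routine kernel estimates are left to \S\ref{sec:app}.

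\section{Polarization and greedy sequences on $\mathbb S^1$}\label{sec:circle}

\subsection{Polarization on the circle}
For a sequence $(z_j)$ of unimodular complex numbers, let $\|p_n\|$ be the maximum of $\prod_{j\le n}|z-z_j|$ over $|z|=1$. Answering questions of Erd\H os, Wagner \cite{W80} proved that $\|p_n\|$ is unbounded, and Beck \cite{Beck91} that $\max_{n\le N}\|p_n\|>N^c$ for some $c>0$. Erd\H os also asked whether $\sum_{n\le N}\|p_n\|>N^{1+c}$ for all large $N$ \cite{Blo}. We recall a recent announcement of an affirmative answer with exponent $5/4-o(1)$, credited to Korsky working with an AI system, but have not been able to check that reference.

\begin{corollary}\label{cor:erdos}
There is an absolute constant $c>0$ such that, for every sequence $(z_j)$ and every $N\ge1$,
\[
\frac1N\sum_{n=1}^N\|p_n\|\ge\Big(\prod_{n=1}^N\|p_n\|\Big)^{1/N}\ge c\sqrt N.
\]
The bound for the geometric mean is sharp up to the value of $c$.
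\end{corollary}

\begin{proof}
We have $P_{K_0}(\omega_n)=-\log\|p_n\|$ and $\mathcal I_{0,1}=0$, so the bound is \eqref{eq:main0} with $N+1$ in place of $N$. For a greedy sequence with $m=1$, the product is the modulus of a Vandermonde determinant of order $N+1$. By Hadamard's inequality it is at most $(N+1)^{(N+1)/2}$.
\end{proof}

\subsection{Energy for greedy sequences}
\begin{corollary}\label{cor:circle}
A greedy sequence on $\mathbb S^1$ with any number of initial points satisfies
\[
E_{K_s}(\omega_N)-\mathcal I_{s,1}N^2=\begin{cases}-N\log N+\mathcal O(N),&s=0,\\\mathcal O(N^{1+s}),&-1<s<0,\\\mathcal O(\log N),&s=-1,\\\mathcal O(1),&-2<s<-1.\end{cases}
\]
\end{corollary}

\begin{proof}
Use Theorem \ref{thm:main}, \eqref{eq:EP} and \eqref{eq:min}. If $d=1$ and $s<-1$, we may take $\theta>1$.
\end{proof}

For $m=1$ these bounds are known, and known to be sharp \cite{LM,LW}. The proofs there use the binary structure of the sequence, which is absent for general $m$. The case $s=-1$ with arbitrary $m$ is due to Denkta\c s \cite[Corollary 5]{Den}, whose proof rests on convexity of the kernel along the circle.

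\section{Proofs of Theorems \ref{thm:main}, \ref{thm:energy} and \ref{thm:pol}}\label{sec:proof}

The bound \eqref{eq:old} comes from comparing the minimum of the potential with its average over the sphere. We compare it with its averages around the next point, at all scales. To do so we split the energy by scale and location and insert a weight $W$. Proposition \ref{prop:step} shows that at a step where the weighted energy does not decrease, the local discrepancies are small in a weighted $L^1$ sense. Proposition \ref{prop:reduce} shows that at such a step $W$ can be replaced by a smaller weight at a controlled cost. Iterating, we pass from $W\equiv1$ to a weight so small that a trivial bound suffices.

The comparison with local averages is related to the chord estimates of \cite{Den} and, as we recall it, to the announced work on Erd\H os's question. The restriction to steps at which the energy increases also appears in \cite[\S8]{Den}. The cross term in \eqref{eq:F} is modelled on the modified energies of hypocoercivity \cite{Vil}.

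\subsection{Decomposition of the energy}
Fix an arbitrary sequence $(x_n)$ and $N\ge2$. Let $\beta=-s\in[0,2)$, and let $J\ge1$ be the integer with $2^{(J-1)d}<N\le2^{Jd}$. Fix parameters $b>0$ and $\gamma$, to be specified in \S\ref{sec:iter}, with
\begin{equation}\label{eq:param}
\beta\le b<\gamma<\min(2,d+\beta).
\end{equation}
Implied constants may depend on $d,\beta,b,\gamma$, but never on $N$, the sequence, or the weights below. Unmarked integrals are taken with respect to $\sigma$, and $B(x,r)=\{y\in\Sd:\|x-y\|\le r\}$. The indices $i,j,l$ are nonnegative integers.

Let $\K$ be the integral operator with kernel $K_s-\I$. For $n\ge0$ put
\[
\nu_n=\sum_{a=1}^n\delta_{x_a}-n\sigma,\qquad U_n=\K\nu_n,\qquad V_n=U_n-\min U_n.
\]
Then $V_n$ is nonnegative and integrable, $U_0=0$, and $\min U_n=P_{K_s}(\omega_n)-\I n$ for $n\ge1$.

All our operators multiply the spherical harmonics of degree $\ell$ by a scalar, and we write $T(x,y)$ for the kernel of such an operator $T$. The operator $\K$ annihilates constants, and its multiplier is
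\begin{equation}\label{eq:eig}
\lambda(\ell)=c_{s,d}\frac{\Gamma(\ell-\beta/2)}{\Gamma(\ell+d+\beta/2)}\asymp\ell^{-d-\beta},\qquad\ell\ge1,
\end{equation}
with $c_{s,d}>0$; see \cite[Lemma 7.2]{BMMS}. Fix a smooth real function $\psi$ supported in $[\frac12,2]$ such that $\sum_{j\ge0}\psi(2^{-j}\ell)^2=1$ for $\ell\ge1$, and let $\Psi_j$ have multiplier $\psi(2^{-j}\ell)$. For $i\ge1$ let $H_i$ be the heat operator with multiplier $\exp(-4^{-i}\ell(\ell+d-1))$. Let $H_0$ be the projection onto constants. Put
\[
T_{ij}=\K(H_{i+1}-H_i)\Psi_j,\qquad\text{so that}\qquad\sum_j\Psi_jT_{ij}=\K(H_{i+1}-H_i).
\]

Let $L=3d+7$ and $\chi_i(x,y)=(1+2^i\|x-y\|)^{-L}$. For $\nu=\nu_n$ we define the energy density and the local discrepancy at scale $2^{-i}$ by
\[
q_i(z)=\sum_j\Psi_j\nu(z)\,T_{ij}\nu(z),\qquad
A_i(z)=\sum_{j\ge i}2^{-L(j-i)}\int\chi_i(z,y)|\Psi_j\nu(y)|\,d\sigma(y).
\]
We add a superscript $n$ when the dependence on $n$ matters. Directly from the definition,
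\begin{equation}\label{eq:A}
A_{i+1}\le2^LA_i,\qquad A_i(z)\le2^LA_i(y)\quad\text{if }\|y-z\|\le2^{-i}.
\end{equation}
Set $c_{ij}=4^{j-i}$ for $j\le i$ and $c_{ij}=2^{-3L(j-i)}$ for $j>i$. The next lemma is proved in \S\ref{sec:app}. It implies that all our series in $j$ converge uniformly.

\begin{lemma}\label{lem:ker}
The following bounds hold pointwise.
\begin{enumerate}[(a)]
\item The kernels satisfy $|\Psi_j|\lesssim2^{jd}\chi_j$, $|T_{ij}|\lesssim c_{ij}2^{-j\beta}\chi_j$ and $|\K^{-1}\Psi_j|\lesssim2^{j(2d+\beta)}\chi_j$.
\item $|\Psi_j\nu|\lesssim2^{jd}A_j$, $|T_{ij}\nu|\lesssim c_{ij}2^{-j\beta}A_j$ and $|H_i\nu|\lesssim\sum_{j\le i}2^{jd}A_j$.
\item $0<H_i(x,y)\lesssim2^{id}\chi_i(x,y)$, and $H_i(x,y)\gtrsim2^{id}$ if $\|x-y\|\le2^{1-i}$.
\item $\int\chi_i(x,y)\chi_j(y,z)\,d\sigma(y)\lesssim2^{-jd}\chi_i(x,z)$ for $j\ge i$.
\end{enumerate}
\end{lemma}

In the sums over $j$ below that carry the factor $c_{ij}$, the terms with $j>i$ are absorbed by the bound for $j=i$. This follows from \eqref{eq:A} and the rapid decay of $c_{ij}$.

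\subsection{Weights}
Let $\alpha=b/2$, and let $0<\delta\le\alpha\log2$ be a small constant. Until $\delta$ is fixed in Proposition \ref{prop:step}, implied constants do not depend on it. A \emph{weight} is a sequence $W=(W_i)_{i\ge0}$ of functions $W_i:\Sd\to(0,1]$ such that
\begin{gather}
\min(1,2^\alpha W_i)\le W_{i+1}\le2^\gamma W_i,\label{eq:W1}\\
|\log W_i(y)-\log W_i(z)|\le\delta2^i\|y-z\|.\label{eq:W2}
\end{gather}
The minimum of two weights is a weight, and so is the supremum of any nonempty family of weights. A weight is \emph{admissible} if $W_J\equiv1$. We put $W_{-1}=0$ and
\[
v_i=W_i-W_{i-1}\ge0,\qquad\iota(z)=\min\{i:W_i(z)=1\},\qquad\|W\|_a=\sum_{i=0}^J2^{-ia}\int W_i.
\]

\begin{lemma}\label{lem:W}
Let $W$ be a weight and $x,z\in\Sd$.
\begin{enumerate}[(a)]
\item If $\|x-z\|\le2^{-\iota(x)}$, then $\iota(z)\le\iota(x)+1$.
\item $W_j(z)\le4(1+2^j\|x-z\|)^\gamma W_j(x)$.
\item If $k\ge0$ and $0\le a_{j+1}\le Ra_j$ for all $j$, with $R\ge1$, then
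\[
\sum_{j\le\iota(z)+k}W_j(z)a_j\le C_{k,R}\sum_jv_j(z)a_j.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:W2}, $W_{\iota(x)}(z)\ge e^{-\delta}\ge2^{-\alpha}$. Now apply \eqref{eq:W1}.

(b) Let $l\le j$ be the largest index with $\|x-z\|\le2^{1-l}$. Then $2^{j-l}\le1+2^j\|x-z\|$. Moreover, $W_j(z)\le2^{\gamma(j-l)}W_l(z)$ and $W_l(z)\le e^{2\delta}W_l(x)\le4W_j(x)$.

(c) Write $\iota=\iota(z)$. If $\iota=0$, then $v_0(z)=1$ and every term is at most $R^ka_0$. Let $\iota\ge1$. For $j<\iota$, \eqref{eq:W1} gives $v_j(z)\ge(1-2^{-\alpha})W_j(z)$. Since $W_{\iota-1}(z)\ge\frac14$, each of the other $k+1$ terms is at most $4R^{k+1}W_{\iota-1}(z)a_{\iota-1}$.
\end{proof}

\subsection{Adding one point}
For an admissible weight $W$ and $n\ge0$ define
\begin{gather*}
Q_W(n)=\sum_{i<J}\int W_iq_i^n-2\sum_{a=0}^{n-1}H_JV_a(x_{a+1}),\\
X_W(n)=\sum_{i\le J}2^{-i\beta}\int v_iA_i^n\,H_i\nu_n,\qquad
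Y_W(n)=\sum_{i\le J}2^{-i\beta}\int W_i\,H_i\nu_n.
\end{gather*}
With positive constants $\eta$ and $C_0$, set
\begin{equation}\label{eq:F}
F_W=Q_W+\eta X_W-C_0Y_W,\qquad g_{W,n}=\sum_{i\le J}2^{-i\beta}v_iA_i^n.
\end{equation}
Note that $F_W(0)=0$ and $g_{W,n}\ge0$.

\begin{proposition}\label{prop:step}
One can choose $\delta,\eta,C_0$, depending only on $d,\beta,b,\gamma$, so that for every admissible weight and every $n\ge0$,
\[
F_W(n+1)-F_W(n)\le C_0\|W\|_\beta-\eta\int g_{W,n+1}.
\]
\end{proposition}

\begin{proof}
Write $x=x_{n+1}$ and $\iota=\iota(x)$. We drop the index $n$ and mark quantities at time $n+1$ with a prime, so $\nu'=\nu+\delta_x-\sigma$. Put $\br z_j=1+2^j\|x-z\|$ and
\begin{gather*}
\mathcal D=\sum_{i\le J}v_i(x)H_iV(x)\ge0,\qquad\mathcal N=\sum_{i\le J}2^{-i\beta}W_i(x),\\
u_j=2^{-(d+1)(j-\iota)_+}W_j(x),\qquad\overline V_j=2^{jd}\int\br y_j^{-d-3}V(y)\,d\sigma(y).
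\end{gather*}
We shall often use that $\int\br z_j^{-d-1}d\sigma(z)\lesssim2^{-jd}$ and $L=2(d+3)+d+1$.

\smallskip
\emph{Step 1: consequences of $V\ge0$.} We claim that
\begin{equation}\label{eq:V}
A_i(z)\lesssim2^{i\beta}\br z_i^{d+3}\,\overline V_i,\qquad\sum_ju_j\overline V_j\lesssim\mathcal D.
\end{equation}
Since $\Psi_j\nu=\K^{-1}\Psi_jV$ and $V\ge0$, Lemma \ref{lem:ker}(a),(d) give
\[
A_i(z)\lesssim\sum_{j\ge i}2^{-L(j-i)}2^{j(d+\beta)}\int\chi_i(z,\cdot)V\lesssim2^{i(d+\beta)}\int\chi_i(z,\cdot)V.
\]
The first claim follows, because $\chi_i(z,y)\le(\br z_i/\br y_i)^{d+3}$.

For the second, let $m_i=2^{id}\int_{B(x,2^{1-i})}V$. Then $m_{i+1}\le2^dm_i$, and $m_i\lesssim H_iV(x)$ by Lemma \ref{lem:ker}(c). Splitting the sphere into dyadic annuli around $x$ gives $\overline V_j\le\sum_{i\le j}8^{i-j}m_i$. By \eqref{eq:W1} and Lemma \ref{lem:W}(c),
\[
\sum_{j\le\iota}W_j(x)\overline V_j\lesssim\sum_{i\le\iota}W_i(x)m_i\lesssim\mathcal D.
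\]
For $j>\iota$ we have $\overline V_j\le2^{d(j-\iota)}\overline V_\iota$, so these terms contribute at most $\overline V_\iota\lesssim\mathcal D$.

\smallskip
\emph{Step 2: variation of the weight.} Let $\tau=1-\gamma/2\in(0,1)$. We claim that, for $i\ge j$,
\begin{equation}\label{eq:var}
v_j(z)\lesssim\br z_j^{d+3}u_j,\qquad|W_i(z)-W_i(x)|\lesssim\delta^\tau2^{(2-\tau)(i-j)}\br z_j^{d+3}u_j.
\end{equation}
By \eqref{eq:W2} and the inequality $1-e^{-t}\le t^\tau$,
\[
|W_i(z)-W_i(x)|\le(\delta2^i\|x-z\|)^\tau\max(W_i(z),W_i(x)).
\]
Since $\gamma+\tau=2-\tau$, it follows from \eqref{eq:W1} and Lemma \ref{lem:W}(b) that both bounds hold with $\br z_j^2W_j(x)$ in place of $\br z_j^{d+3}u_j$. This settles the case $j\le\iota+1$. If $j>\iota+1$, then by Lemma \ref{lem:W}(a) both left-hand sides vanish unless $\|x-z\|>2^{-\iota}$. In that case $W_j(x)\le\br z_j^{d+1}u_j$, which proves \eqref{eq:var}.

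\smallskip
\emph{Step 3: the increment of $Q_W$.} We have $q_i'-q_i=f_i+r_i$, where
\begin{align*}
f_i(z)&=\sum_j\big(\Psi_j(z,x)T_{ij}\nu(z)+T_{ij}(z,x)\Psi_j\nu(z)\big),\\
r_i(z)&=\sum_j\Psi_j(z,x)T_{ij}(z,x).
\end{align*}
As $\int f_i=2(H_{i+1}-H_i)V(x)$ and $W_J(x)=1$, summation by parts gives
\[
\sum_{i<J}W_i(x)\int f_i-2H_JV(x)=-2\mathcal D.
\]
Consequently,
\[
Q_W'-Q_W=-2\mathcal D+\sum_{i<J}\int(W_i-W_i(x))f_i+\sum_{i<J}\int W_ir_i.
\]
By Lemma \ref{lem:ker}(a),(b) and \eqref{eq:V},
\[
|f_i(z)|\lesssim\sum_{j\le i}4^{j-i}2^{jd}\br z_j^{d+3-L}\,\overline V_j,\qquad
|r_i(z)|\lesssim\sum_{j\le i}4^{j-i}2^{j(d-\beta)}\br z_j^{-L}.
\]
Using \eqref{eq:var} and \eqref{eq:V} for the first sum, and Lemma \ref{lem:W}(b) for the second, we get
\begin{align*}
\sum_{i<J}\int|W_i-W_i(x)||f_i|&\lesssim\delta^\tau\sum_j\sum_{i\ge j}2^{-\tau(i-j)}u_j\overline V_j\lesssim\delta^\tau\mathcal D,\\
\sum_{i<J}\int W_i|r_i|&\lesssim\sum_{j<J}\sum_{i\ge j}2^{(\gamma-2)(i-j)}2^{-j\beta}W_j(x)\lesssim\mathcal N.
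\end{align*}
Fixing $\delta$ small enough, we obtain
\begin{equation}\label{eq:dQ}
Q_W'-Q_W\le-\mathcal D+C\mathcal N.
\end{equation}

\smallskip
\emph{Step 4: the increments of $X_W$ and $Y_W$.} We have $H_i\nu'=H_i\nu+H_i(\cdot,x)-1$. Also $|A_i'(z)-A_i(z)|\lesssim\br z_i^{-L}$, by Lemma \ref{lem:ker}(a),(d). Hence Lemma \ref{lem:ker}(b),(c) show that, at the point $z$,
\begin{align*}
A_i'H_i\nu'-A_iH_i\nu&=-A_i'+A_i'H_i(z,x)+(A_i'-A_i)H_i\nu\\
&\le-A_i'+C\br z_i^{-L}\Big(2^{id}+\sum_{j\le i}2^{jd}A_j\Big).
\end{align*}
Multiply by $2^{-i\beta}v_i(z)$, integrate, and sum over $i\le J$. By \eqref{eq:var}, \eqref{eq:V} and $\br z_j\le\br z_i$,
\[
X_W'-X_W\le-\int g_{W,n+1}+C\sum_{i\le J}u_i\Big(2^{-i\beta}+\sum_{j\le i}2^{-(d+\beta)(i-j)}\overline V_j\Big).
\]
Now $u_i\le2^{\gamma(i-j)}u_j$ and $\gamma<d+\beta$, so \eqref{eq:V} yields
\begin{equation}\label{eq:dX}
X_W'-X_W\le-\int g_{W,n+1}+C\mathcal N+C\mathcal D.
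\end{equation}
Finally, $H_iW_i(x)\gtrsim W_i(x)$ by Lemma \ref{lem:ker}(c) and \eqref{eq:W2}. Therefore
\begin{equation}\label{eq:dY}
Y_W'-Y_W=\sum_{i\le J}2^{-i\beta}H_iW_i(x)-\|W\|_\beta\ge c\mathcal N-\|W\|_\beta.
\end{equation}
Combine \eqref{eq:dQ}--\eqref{eq:dY}. The coefficient of $\mathcal D$ is nonpositive if $\eta$ is small, and then that of $\mathcal N$ is nonpositive if $C_0$ is large.
\end{proof}

\subsection{Lowering the weight}
From here on $\delta,\eta,C_0$ are fixed. Put
\[
p=\frac\gamma{2d+\beta}\in(0,1),\qquad\zeta=\gamma-dp=(d+\beta)p.
\]

\begin{proposition}\label{prop:reduce}
Let $W$ be admissible, let $n\ge0$ and $1\le t\le J$ be integers, and write $g=g_{W,n}$. There is an admissible weight $\widetilde W$ such that
\begin{gather}
F_W(n)\le F_{\widetilde W}(n)+C2^{td}\int g,\label{eq:cost}\\
\|\widetilde W\|_b\le\frac18\|W\|_b+C2^{-tb}+C\Big(2^{-td}\int g\Big)^p\sum_{j=0}^t2^{j(\zeta-b)}.\label{eq:size}
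\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: the construction.} The formulas
\[
W^{(1)}_i=2^{-\gamma(k-i)_+}W_{(i-k)_+},\qquad W^{(2)}_i=\min(1,2^{\gamma(i-t)})
\]
define weights. Since $0<b<\gamma$, we have $\|W^{(2)}\|_b\lesssim2^{-tb}$ and, uniformly in $k$, $\|W^{(1)}\|_b\lesssim2^{-kb}\|W\|_b$. Fix the integer $k=k(b,\gamma)$ so that $\|W^{(1)}\|_b\le\frac18\|W\|_b$.

Let $\mu=\min(d,2-\beta)$ and $A_i^*=\sum_{j\le i}2^{-\mu(i-j)}A_j$. By \eqref{eq:param}, $\gamma<\beta+\mu$. Thus \eqref{eq:W1}, \eqref{eq:A} and Lemma \ref{lem:W}(c) give
\begin{equation}\label{eq:star}
\sum_{i\le\iota(z)+k}2^{-i\beta}W_i(z)A_i^*(z)\lesssim\sum_{j\le\iota(z)+k}2^{-j\beta}W_j(z)A_j(z)\lesssim g(z).
\end{equation}
Here and below, $\iota$ refers to $W$. We shall leave $W$ unchanged on the set
\[
S=\big\{(i,z):i<\min(t,\iota(z)+k),\ A_i^*(z)>2^{(t-i)d}\big\},
\]
where the discrepancy is large. For $(i,z)\in S$ define
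\[
W^{i,z}_l(y)=\min\big(1,\ W_i(z)2^{-i\gamma}2^{l\alpha}r^{\alpha-\gamma}\big),\qquad r=\max\Big(2^{-i},2^{-l},\frac\delta2\|y-z\|\Big).
\]
When $l$ increases by one, $r$ is multiplied by a number in $[\frac12,1]$. As a function of $y$, $\log r$ has Lipschitz constant at most $\delta2^{l-1}$. Hence $W^{i,z}$ is a weight, and $W_i^{i,z}(z)=W_i(z)$. Let $W^{(3)}=\sup_{(i,z)\in S}W^{i,z}$, understood as $0$ if $S$ is empty. Then
\[
\widetilde W=\min\big(W,\ \max(W^{(1)},W^{(2)},W^{(3)})\big)
\]
is an admissible weight.

\smallskip
\emph{Step 2: proof of \eqref{eq:cost}.} Summing by parts in $X_W$, we find
\[
F_W(n)-F_{\widetilde W}(n)=\sum_{i<J}\int(W_i-\widetilde W_i)e_i,
\]
where
\[
e_i=q_i+\eta\big(2^{-i\beta}A_iH_i\nu-2^{-(i+1)\beta}A_{i+1}H_{i+1}\nu\big)-C_02^{-i\beta}H_i\nu.
\]
Since $2\mu\le2+d-\beta$ and $\mu\le d$, Lemma \ref{lem:ker}(b) gives
\[
|q_i|\lesssim\sum_{j\le i}4^{j-i}2^{j(d-\beta)}A_j^2\le2^{i(d-\beta)}(A_i^*)^2,\qquad|H_i\nu|\lesssim2^{id}A_i^*.
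\]
Also $A_{i+1}^*\lesssim A_i^*$ by \eqref{eq:A}. Thus $|e_i|\lesssim2^{i(d-\beta)}A_i^*(1+A_i^*)$.

Suppose that $\widetilde W_i(z)\ne W_i(z)$. Then $W_i^{(1)}(z)<1$, $W_i^{(2)}(z)<1$ and $(i,z)\notin S$. These say in turn that $i<\iota(z)+k$, $i<t$ and $A_i^*(z)\le2^{(t-i)d}$. Hence $|e_i(z)|\lesssim2^{td}2^{-i\beta}A_i^*(z)$. As $0\le W_i-\widetilde W_i\le W_i$, \eqref{eq:cost} follows from \eqref{eq:star}.

\smallskip
\emph{Step 3: proof of \eqref{eq:size}.} It remains to bound $\|W^{(3)}\|_b$. Let $(i,z)\in S$ and $y\in B(z,2^{-i})$. Then $i\le\iota(y)+k$, since otherwise Lemma \ref{lem:W}(a) would give $\iota(z)\le\iota(y)+1\le i-k$. So \eqref{eq:star}, \eqref{eq:W2} and \eqref{eq:A} imply
\[
g(y)\gtrsim2^{-i\beta}W_i(y)A_i^*(y)\gtrsim2^{-i\beta}W_i(z)2^{(t-i)d}.
\]
Integrating over $y$ and using $W_i(z)\le W_i(z)^p$, we obtain
\begin{equation}\label{eq:apex}
W_i(z)2^{-i\gamma}\le\big(W_i(z)2^{-i(2d+\beta)}\big)^p\lesssim\Big(2^{-td}\int_{B(z,2^{-i})}g\Big)^p.
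\end{equation}

Now let $l$ and $y$ be arbitrary, let $r$ be as in the definition of $W_l^{i,z}(y)$, and choose $j$ with $2^{-j-1}<r\le2^{-j}$. Then $0\le j\le\min(i,l)$ and $B(z,2^{-i})\subset B(y,3\delta^{-1}2^{-j})$. Taking the supremum over $S$, we get from \eqref{eq:apex}
\[
W_l^{(3)}(y)\lesssim\sum_{j\le\min(l,t)}2^{(l-j)\alpha}2^{j\gamma}\Big(2^{-td}\int_{B(y,3\delta^{-1}2^{-j})}g\Big)^p.
\]
By Jensen's inequality and Fubini's theorem,
\[
\int W_l^{(3)}\lesssim\Big(2^{-td}\int g\Big)^p\sum_{j\le\min(l,t)}2^{(l-j)\alpha}2^{j\zeta}.
\]
Multiply by $2^{-lb}$ and sum over $l$. Since $\alpha<b$, this gives the last term of \eqref{eq:size}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:energy}}\label{sec:iter}
As noted earlier, Theorem \ref{thm:energy} follows from Theorem \ref{thm:main}, \eqref{eq:EP} and \eqref{eq:min}; observe that $\theta<1$ when $d\ge2$. We now prove Theorem \ref{thm:main}.

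\smallskip
\emph{Step 1: the constant weight.} Let $\mathbf1$ be the weight with $W_i\equiv1$ for all $i\ge0$. For it $v_i=0$ when $i\ge1$. Since $H_0\nu_n=0$ and $\int H_i\nu_n=0$, we have $X_{\mathbf1}=Y_{\mathbf1}=0$. Moreover, $\sum_{i<J}\int q_i^n=\iint(\K H_J)(x,y)\,d\nu_n(x)\,d\nu_n(y)$. Therefore, with $x=x_{n+1}$,
\begin{align*}
F_{\mathbf1}(n+1)-F_{\mathbf1}(n)&=2H_JU_n(x)+(\K H_J)(x,x)-2H_JV_n(x)\\
&=2\min U_n-\I-h,
\end{align*}
where $h=-\int H_J(x,y)K_s(x,y)\,d\sigma(y)$ does not depend on $x$. Summing over $0\le n<N$ gives
\begin{equation}\label{eq:id}
2\sum_{n=1}^{N-1}P_{K_s}(\omega_n)-\I N^2=F_{\mathbf1}(N)+Nh.
\end{equation}
We have $\int H_J(x,y)\|x-y\|^2d\sigma(y)=2-2\exp(-d4^{-J})\le2dN^{-2/d}$. By Jensen's inequality,
\begin{equation}\label{eq:h}
h\le CN^{-\beta/d}\quad(\beta>0),\qquad h\le-\tfrac1d\log N+C\quad(\beta=0).
\end{equation}

\smallskip
\emph{Step 2: the parameters.} We choose $b$ and $\gamma$ as in \eqref{eq:param}, together with numbers $\kappa_0,\dots,\kappa_J$, in such a way that, with $Z=2^{J(b-\beta)}$,
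\begin{equation}\label{eq:kappa}
2^{-tb}\le\kappa_t,\qquad\kappa_{t-1}\le4\kappa_t,\qquad(2^{-td}Z\kappa_t)^p\sum_{j=0}^t2^{j(\zeta-b)}\lesssim\kappa_t.
\end{equation}
The inequality $\zeta>\beta$ is equivalent to
\begin{equation}\label{eq:threshold}
\gamma(d+\beta)>\beta(2d+\beta).
\end{equation}
This always holds at $\gamma=d+\beta$. It holds at $\gamma=2$ exactly when $s>s_d$.

\begin{enumerate}[(i)]
\item If $s_d<s<0$, take $b=\beta$ and $\gamma$ so close to $\min(2,d+\beta)$ that $\zeta>\beta$. Put $\kappa_t=2^{-t\beta}=2^{-td\theta}$. Then \eqref{eq:kappa} holds because $Z=1$ and $\zeta=(d+\beta)p$.

\item If $s\le s_d$, take $b=\beta$. Here $d+\beta>2$, and $\zeta<\beta$ for every $\gamma<2$. The ratio $p/(1-p)=\gamma/(2d+\beta-\gamma)$ increases to $2/(2d-2-s)$ as $\gamma\uparrow2$. After increasing $\theta$ if necessary, we may therefore choose $\gamma$ with $\theta=p/(1-p)$. Put $\kappa_t=2^{-td\theta}$. The inequality $\zeta<\beta$ says that $d\theta<\beta$, and it makes the sum in \eqref{eq:kappa} bounded. Since $(1+\theta)p=\theta$, \eqref{eq:kappa} holds.

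\item If $s=0$, take $b=\frac18$ and $\gamma=\frac12$, so that $\zeta=dp=\frac14>b$. Put $\kappa_t=2^{-Jb}2^{(J-t)b/(1-p)}$. Then \eqref{eq:kappa} holds because $(Z\kappa_t)^p2^{-tb}=\kappa_t$ and $b/(1-p)\le\frac16$.
\end{enumerate}

\smallskip
\emph{Step 3: iteration.} For a large constant $\Lambda$ and $0\le t\le J$, let
\[
G_t=\sup\big\{F_W(n):0\le n\le N,\ W\text{ admissible},\ \|W\|_b\le\Lambda\kappa_t\big\}.
\]
If $\Lambda$ is large, the weight $W^{(2)}$ above competes in $G_t$ and the weight $\mathbf1$ competes in $G_0$. Thus $G_t\ge0$ and $F_{\mathbf1}(N)\le G_0$. Since $\|W\|_\beta\le Z\|W\|_b$, Proposition \ref{prop:step} gives $G_J\le C_0\Lambda NZ\kappa_J$. We claim that
\begin{equation}\label{eq:rec}
G_{t-1}\le G_t+C\Lambda2^{td}Z\kappa_t,\qquad1\le t\le J.
\end{equation}

Let $W$ compete in $G_{t-1}$, and let $n$ maximize $F_W$ on $\{0,\dots,N\}$. If $n=0$, then $F_W(n)=0\le G_t$. Otherwise $F_W(n)\ge F_W(n-1)$, so Proposition \ref{prop:step} gives
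\[
\int g_{W,n}\lesssim\|W\|_\beta\le4\Lambda Z\kappa_t.
\]
By \eqref{eq:size} and \eqref{eq:kappa}, the weight $\widetilde W$ of Proposition \ref{prop:reduce} satisfies
\[
\|\widetilde W\|_b\le\big(\tfrac12\Lambda+C+C\Lambda^p\big)\kappa_t,
\]
with $C$ independent of $\Lambda$. As $p<1$, we can fix $\Lambda$ so that this is at most $\Lambda\kappa_t$. Then $F_{\widetilde W}(n)\le G_t$, and \eqref{eq:rec} follows from \eqref{eq:cost}.

Summing \eqref{eq:rec} and using $N\le2^{Jd}$, we arrive at
\[
F_{\mathbf1}(N)\lesssim\sum_{t=1}^J2^{td}Z\kappa_t.
\]
In cases (i) and (ii) the sum equals $\sum_{t=1}^J2^{td(1-\theta)}\lesssim\sum_{n\le N}n^{-\theta}$. Since $\theta\le\beta/d$, \eqref{eq:h} gives the same bound for $Nh$, and \eqref{eq:id} yields \eqref{eq:main1}. In case (iii) the sum is at most $\sum_{t=1}^J2^{td}2^{(J-t)/6}\lesssim N$, and \eqref{eq:id} and \eqref{eq:h} yield \eqref{eq:main0}. \qed

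\subsection{Proof of Theorem \ref{thm:pol}}
We adapt the averaging argument of Shamir and Zhang \cite{SZ} for the last iterate of the subgradient method. Let $\phi(T)$ be $T^{s/d}$, $\log2T$ or $1$ according as $s>0$, $s=0$ or $s<0$. For $m\le a\le n$, the greedy property gives
\[
-M_n=\sum_{i=1}^n\big(K_s(x_{n+1},x_i)-\I\big)\ge-M_a+\sum_{a<i\le n}\big(K_s(x_{n+1},x_i)-\I\big).
\]
Sum over $a\le n\le N$. Put $T=N-a+1$ and apply \eqref{eq:min} to the $T$ points $\omega=(x_{a+1},\dots,x_{N+1})$. We obtain
\[
\sum_{n=a}^NM_n\le TM_a-\tfrac12\big(E_{K_s}(\omega)-\I T(T-1)\big)\le TM_a+CT\phi(T).
\]
Thus the averages $S_T=T^{-1}\sum_{n=N-T+1}^NM_n$ satisfy $S_T\le M_{N-T+1}+C\phi(T)$ for $1\le T\le N-m+1$. For $T\ge2$ it follows that
\[
(T-1)S_{T-1}=TS_T-M_{N-T+1}\le(T-1)S_T+C\phi(T).
\]
Dividing by $T-1$ and telescoping,
\[
M_N=S_1\le S_{N-m+1}+C\sum_{T=2}^N\frac{\phi(T)}{T-1}\le M_m+C\phi(N)+C\sum_{T=2}^N\frac{\phi(T)}{T-1}.
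\]
This is the stated bound in each of the three cases. \qed

\section{$L^2$-discrepancy: Proof of Corollary \ref{cor:disc}}\label{sec:disc}

Since $s_d<-1$, Theorem \ref{thm:energy} and \eqref{eq:sto} give
\[
D_{L^2,\mathrm{cap}}^2(\omega_N)\le c_dN^{-2}\big(CN^{1-\frac1d}+4m^2\big),
\]
and we take square roots. \qed

\begin{remark}
For $s=-1$ and $d=2$, \cite[Proposition 2.2]{BMMS} places the average $\frac1N\sum_{n<N}M_n$ of a greedy sequence between $\frac1{25}$ and $\frac23$. By \eqref{eq:EP}, Theorem \ref{thm:energy} and $\mathcal I_{-1,2}=-\frac43$, it equals $\frac23+\mathcal O(N^{-1/2})$.
\end{remark}

\begin{remark}
For $-2<s<0$, the quantity $N^{-2}E_{K_s}(\omega_N)-\I$ is comparable to the squared worst-case error of equal-weight integration in the Sobolev space of order $(d-s)/2$ \cite{BSSW}. For $d\ge2$ and $s_d<s<0$, the initial segments of a greedy sequence therefore attain the optimal rate $N^{-(d-s)/(2d)}$ in that space.
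\end{remark}

\section{Comments}\label{sec:comments}

We have not determined the order of the second term for $d\ge2$ and $-2<s\le s_d$. At $s=s_d$ our bound loses an arbitrarily small power of $N$, and below $s_d$ it loses a fixed power.

The threshold comes from \eqref{eq:threshold} together with the requirement $\gamma<2$. That requirement reflects the factor $4^{j-i}$ in $c_{ij}$, and a different positive averaging kernel would not improve it, because positive averages do not reproduce quadratic polynomials. We see no reason for the behavior of greedy sequences themselves to change at $s_d$.

\begin{conjecture}
For $d\ge2$ and $-2<s\le s_d$, every greedy sequence satisfies $E_{K_s}(\omega_N)=\I N^2+\mathcal O(N^{1+s/d})$.
\end{conjecture}

\section{Appendix: Proof of Lemma \ref{lem:ker}}\label{sec:app}

We use a standard localization estimate; see \cite[Lemma 3.3]{BD} or \cite[\S2.6]{DX}, or apply Poisson summation if $d=1$. There is an integer $R=R(d,L)$ with the following property. If $\varphi$ is smooth and supported in $[\frac14,4]$, then the operator $T$ with multiplier $\varphi(2^{-j}\ell)$ satisfies
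\begin{equation}\label{eq:loc}
|T(x,y)|\le C_{d,L}\|\varphi\|_{C^R}\,2^{jd}\chi_j(x,y).
\end{equation}

Formula \eqref{eq:eig} defines $\lambda$ on $[1,\infty)$, and we extend it to a smooth positive function on $(0,\infty)$. By Stirling's formula in a sector and Cauchy's estimates, the functions $\xi\mapsto\lambda(2^j\xi)^{\pm1}$ have norm $\mathcal O(2^{\mp j(d+\beta)})$ in $C^R[\frac14,4]$.

For $\ell=2^j\xi$ with $\xi\in[\frac14,4]$, put $u=4^{j-i}\xi(\xi+(d-1)2^{-j})$. When $i\ge1$, the multipliers of $H_i$ and $H_{i+1}-H_i$ are $e^{-u}$ and $e^{-u/4}-e^{-u}$. When $i=0$ they are $0$ and $e^{-u/4}$. As functions of $\xi$, their norms in $C^R[\frac14,4]$ are therefore $\mathcal O(2^{-3L(j-i)_+})$ and $\mathcal O(c_{ij})$, respectively. Together with \eqref{eq:loc}, this proves (a).

For (b), fix a smooth $\widetilde\psi$ supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,2]$. Let $\widetilde\Psi_j$ have multiplier $\widetilde\psi(2^{-j}\ell)$. The functions $\Psi_j\nu$, $T_{ij}\nu$ and $H_i\Psi_j^2\nu$ are obtained from $\Psi_j\nu$ by applying $\widetilde\Psi_j$, $\K(H_{i+1}-H_i)\widetilde\Psi_j$ and $H_i\Psi_j$, respectively. By \eqref{eq:loc} and the inequality $\int\chi_j(z,\cdot)|\Psi_j\nu|\le A_j(z)$, they are bounded by constant multiples of
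\[
2^{jd}A_j,\qquad c_{ij}2^{-j\beta}A_j,\qquad2^{-3L(j-i)_+}2^{jd}A_j.
\]
Since $\nu$ has total mass zero, $H_i\nu=\sum_jH_i\Psi_j^2\nu$. By \eqref{eq:A}, the terms with $j>i$ contribute $\mathcal O(2^{id}A_i)$. This proves (b).

Part (c) is trivial for $i=0$. For $i\ge1$ it follows from the Li--Yau estimates \cite{LY}: for $0<t\le1$, the heat kernel of $\Sd$ is bounded above and below by expressions of the form $Ct^{-d/2}\exp(-c\|x-y\|^2/t)$, with positive constants depending only on $d$.

For (d), recall that $\int\chi_j(\cdot,z)\lesssim2^{-jd}$. This gives the claim if $\|x-z\|\le2^{-i}$. Otherwise it still handles the region $\|x-y\|\ge\frac12\|x-z\|$, where $\chi_i(x,y)\lesssim\chi_i(x,z)$. On the rest of the sphere, $\|y-z\|\ge\frac12\|x-z\|>2^{-i-1}$, so $\chi_j(y,z)\lesssim2^{-L(j-i)}\chi_i(x,z)$. That region contributes $\lesssim2^{-id-L(j-i)}\chi_i(x,z)\le2^{-jd}\chi_i(x,z)$. \qed

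\end{document}
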